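# Metastability of the reversible inclusion process for every vanishing diffusion parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim determined the motion of the condensate of the reversible inclusion process on the time scale $N/d_N^2$, assuming that $d_N\log N\to0$ and that $d_N$ is not exponentially small. We remove both assumptions and give a necessary and sufficient condition for Kim's limit to hold. We also prove that $N^2/d_N^3$ is the last time scale for every subexponential $d_N\to0$, and that the rates on this scale can depend on $\lim d_N\log N$.

## 1. Results

Let $r$ be the rates of an irreducible random walk on a finite set $S$, reversible for $m$, with $\max m=1$. Put $c_{ab}=m_ar(a,b)=c_{ba}$ and write $a\sim b$ if $c_{ab}>0$. The inclusion process $\eta(t)$ lives on $\Omega_N=\{\eta\in\mathbb N^S:\sum_a\eta_a=N\}$. A particle jumps from $a$ to $b$ at rate $\eta_a(d+\eta_b)r(a,b)$, where $0<d=d_N\to0$.

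Write $\delta_a$ for one particle at $a$, $\xi^a=N\delta_a$ and $\eta(B)=\sum_{a\in B}\eta_a$. Let $\bar B$ be $B$ together with its neighbours. Put
$$S_\star=\{m=1\},\qquad S_0=S\setminus S_\star,\qquad\kappa=|S_\star|,\qquad\theta_j=N^{j-1}/d^{\,j}.$$
A *class* is a connected component of $S_\star$. An *island* is a component of $S_\star$ when sites at graph distance at most two are joined.

### Previous results

Bianchi, Dommers and Giardinà [1] treated the scale $\theta_1$. They found $\theta_2$ and $\theta_3$ on paths and conjectured them in general. Kim [2] assumed
$$d\log N\to0\quad\text{and}\quad d=e^{-o(N)},\tag{1.1}$$
and proved that on the scale $\theta_2$ the condensate jumps from class $I$ to class $J$ at rate $1/(|I|\mathfrak R(I,J))$, where
$$\mathfrak R(I,J)=\int_0^1\frac{dt}{a_{IJ}(t)},\qquad a_{IJ}(t)=\sum_{x\in I,\,z\in J}\ \sum_{y\sim x,\ y\sim z}\frac1{1-m_y}\Big(\frac{1-t}{c_{xy}}+\frac t{c_{zy}}\Big)^{-1}.$$
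Kim [3] later characterised the motion on the scale $\theta_3$ and showed that it is the last scale, again with $d\log N\to0$ as a standing assumption.

Slowly vanishing $d$ is allowed in [4], but only for symmetric $r$, where there is a single scale. The non-reversible and infinite-graph results [5, 6] concern the first scale. I know of no result on the scales $\theta_2,\theta_3$ outside (1.1).

### New results

If $d\log N\not\to0$ and $\kappa\ge2$, the stationary measure no longer concentrates on the points $\xi^x$. We therefore use the valleys $\mathcal V_x=\{\eta_x\ge N-\ell_N\}$, $x\in S_\star$, where $\ell_N\ge0$ is any sequence with
$$\ell_N=o(N),\qquad d\log\big(N/(\ell_N+1)\big)\to0 .$$
One may always take $\ell_N=Nd$. The choice $\ell_N=0$ of [1–3] is allowed exactly when $d\log N\to0$.

Consider a partition of $S_\star$ with symmetric weights $K(I,J)\ge0$ between its blocks. The *block chain* $Y$ has rates $K(I,J)/|I|$. For $x\in I$, $z\in J$ put $q^K_t(x,z)=\mathbb P_I(Y_t=J)/|J|$. We say that the condensate *follows $K_N$ on the scale $\theta$* if, for all $0=t_0<\dots<t_n$ and $x_0,\dots,x_n\in S_\star$,
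$$\mathbb P_{\xi^{x_0}}\big(\eta(\theta t_i)\in\mathcal V_{x_i},\ 1\le i\le n\big)-\prod_{i=1}^nq^{K_N}_{t_i-t_{i-1}}(x_{i-1},x_i)\to0.\tag{1.2}$$

Give each edge $\{a,b\}\not\subset S_\star$ the conductance
$$\rho_N(a,b)=\frac{N^2}{d}\,c_{ab}\Big(\sum_{k=0}^{N-1}m_a^{-k}m_b^{-(N-1-k)}\Big)^{-1}.$$
Eliminating $S_0$ from this network defines conductances $\gamma_N(x,z)\ge0$ on $S_\star$:
$$\min_{u|_{S_\star}=g}\sum_{\{a,b\}\not\subset S_\star}\rho_N(a,b)(u_a-u_b)^2=\sum_{\{x,z\}}\gamma_N(x,z)(g_x-g_z)^2.\tag{1.3}$$
For distinct classes put $\gamma_N(I,J)=\sum_{x\in I,z\in J}\gamma_N(x,z)$.

A *crossing* is a path that joins two distinct classes and has its interior in $S_0$. Its height is the minimum of $m$ along it. Let $\bar m<1$ be the largest height of a crossing. Put $\alpha=2$ if some crossing of height $\bar m$ has no edge with $m=\bar m$ at both ends, and $\alpha=1$ otherwise.

**Theorem 1.** *Let $d_N\to0$ be arbitrary, and suppose there are at least two classes.*

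*(a) On the scale $\theta_2$ the condensate follows the weights $1/\mathfrak R+\gamma_N$ on the classes.*

*(b) Suppose every $\gamma_N(I,J)$ has a finite limit $\gamma(I,J)$, and start from $\xi^x$, $x\in S_\star$. Then the class label of the trace of $\eta(\theta_2\,\cdot)$ on $\bigcup_z\mathcal V_z$ converges in the Skorokhod topology to the block chain with weights $1/\mathfrak R+\gamma$.*

*(c) The condensate follows Kim's weights $1/\mathfrak R$ on the scale $\theta_2$ if and only if $N^\alpha\bar m^N=o(d_N)$.*

Under (1.1), with $\ell_N=0$, this recovers the main theorem of [2]. Its statement on negligible time follows from (a) by integration. Its thermalisation statement follows from (a) and (b) by sampling at many times in a short interval.

For the third scale, define for $h:\mathbb N^S\to\mathbb R$
$$\mathcal Q(h)=\sum_{\{a,b\}}c_{ab}\sum_{k,l\ge0}m_a^km_b^l\big[h((k+1)\delta_a+l\delta_b)-h(k\delta_a+(l+1)\delta_b)\big]^2 .$$
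For $R\subset S_\star$, let $\mathcal H_R$ consist of the functions
$$h(\eta)=\sum_{a\in\bar R}s_a\eta_a+\chi(\eta|_{S\setminus\bar R}),$$
where $\chi$ is arbitrary and the *slopes* satisfy $s_a=s_b$ whenever $a\in R$ and $b\sim a$. For $x,z\in R$ in different islands put
$$\mathcal C_R(x,z)=\inf\{\mathcal Q(h):h\in\mathcal H_R,\ s_x=1,\ s_z=0\}.$$

**Theorem 2.** *Let $d_N\to0$ with $d_N=e^{-o(N)}$, and suppose there are at least two islands.*

*(a) On the scale $\theta_3$ the condensate follows a bounded sequence of weights on the islands, all of whose limit points give irreducible chains. From $\xi^x$, $x\in S_\star$, the total variation distance to equilibrium at time $t\theta_3$ is at most $Ce^{-ct}+o(1)$.*

*(b) Let $d\log N\to\lambda\in[0,\infty]$. Assume either that $\lambda=\infty$, or that no two sites of $S_\star$ are adjacent and ($\lambda=0$ or $\kappa\le3$). Then the weights can be taken to be*
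$$K(I,J)=6\sum_{x\in I,\,z\in J}\ \sum_{\{x,z\}\subset R\subset S_\star}\pi_R\,\mathcal C_R(x,z),\qquad\pi_R=(1-e^{-\lambda})^{|R|-2}(e^{-\lambda})^{\kappa-|R|},\tag{1.4}$$
*with $0^0=1$. The island label of the trace process converges in the Skorokhod topology.*

For $d\log N\to0$, Theorem 2 overlaps with [3]. The novelty claimed is the regime $d\log N\not\to0$. Outside the cases in (b), I do not identify the third-scale weights explicitly.

**Example: the third-scale rates depend on $\lambda$.** Take the path $1,\dots,7$ with $c\equiv1$, $m=1$ on $\{1,4,7\}$ and $m=\frac12$ elsewhere. On $\mathcal H_{S_\star}$ we have $\mathcal Q=4(s_1-s_4)^2+4(s_4-s_7)^2$, so $\mathcal C_{S_\star}(1,7)=2$.

Adding $u\,\mathbf 1\{(\eta_3,\eta_4,\eta_5)=(1,0,0)\}$ to the minimiser gives an element of $\mathcal H_{\{1,7\}}$ with $\mathcal Q=2-u+4u^2$. Hence $\mathcal C_{\{1,7\}}(1,7)\le2-\frac1{16}$. The rate from $1$ to $7$ is $12-6e^{-\lambda}(2-\mathcal C_{\{1,7\}}(1,7))$, which is strictly increasing in $\lambda$.

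### Sources of the method

Section 2 combines Mosco convergence [7], the resolvent approach [8] and a maximal inequality of Kipnis–Varadhan type [9]. A decomposition like (3.2) is used in [10]. The corrector in Section 4 is a smooth counterpart of the test function of [2], and $\mathcal Q$ plays the role of the ladder graph of [3].

## 2. A convergence criterion

For each $N$, let $\eta_t$ be a finite irreducible chain with generator $\mathscr L$, reversible for a positive measure $\mu$ of arbitrary total mass. In $L^2(\mu)$ put $\mathcal D(f)=-\langle f,\mathscr Lf\rangle$ and $\|f\|_*^2=\|f\|^2+\mathcal D(f)$.

Let $A$ be a fixed finite set. Let $(\mathcal B_x)_{x\in A}$ and $(\mathcal V_x)_{x\in A}$ be two families of disjoint sets with
$$\xi^x\in\mathcal B_x\cap\mathcal V_x,\qquad\mu(\mathcal B_x)\to1,\qquad\mu(\mathcal B_x\setminus\mathcal V_x)\to0.$$
Put $\mathcal B=\bigcup\mathcal B_x$ and $\hat g=\sum_xg_x\mathbf 1_{\mathcal B_x}$. Fix a partition of $A$ with weights $K$. Let $H\subset\mathbb R^A$ be the functions constant on blocks, and put $D(g)=\sum_{\{I,J\}}K(I,J)(g_I-g_J)^2$. Assume:

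- **(H1)** $\|(f-f(\xi^x))\mathbf 1_{\mathcal B_x}\|^2\le o(1)\,\mathcal D(f)$, uniformly in $f$.
- **(H2)** If, along a subsequence, $\mathcal D(f_N)$ is bounded and $f_N(\xi^x)\to g_x$ for all $x$, then $g\in H$ and $\liminf\mathcal D(f_N)\ge D(g)$.
- **(H3)** For each $g\in H$ there are $F_N$ with $\|F_N-\hat g\|\to0$ and $\limsup\mathcal D(F_N)\le D(g)$.

By (H1), $|f(\xi^x)|\le C\|f\|_*$. If $\tau$ is the hitting time of a set, then $\eta\mapsto\mathbb E_\eta e^{-\tau}$ minimises $\|\cdot\|_*$ among the functions that are at least $1$ on that set. Applying this to $\{|f|\ge a\}$ gives
$$\mathbb P_{\xi^x}\Big(\sup_{t\le T}|f(\eta_t)|\ge a\Big)\le Ce^T\|f\|_*/a.\tag{2.1}$$

**Proposition 3.** *(i) Under (H1)–(H3), relation (1.2) holds on $A$ with $\theta=1$ and $K_N=K$.*

*(ii) Suppose also that there are sets $\mathcal G=\mathcal G_N$ with two properties. The chain started at $\xi^x$ stays in $\mathcal G$ during any bounded time interval with probability tending to one. In (H3) one can take $F_N=g_z+o(1)$ uniformly on each $\mathcal V_z\cap\mathcal G$. Then the block label of the trace on $\bigcup\mathcal V_z$ converges in the Skorokhod topology.*

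*Proof.* (i) Let $\Lambda$ be the generator of the block chain, acting on $H$. It is self-adjoint for the Euclidean product of $\mathbb R^A$, and $D(g)=-g\cdot\Lambda g$. Extend functions of $\Lambda$ by zero on $H^\perp$. Then $e^{t\Lambda}$ has matrix $q^K_t$.

Let $e_N=\mathbf 1_E/\mu(E)$, where $E$ is $\{\xi^x\}$ or $\mathcal B_x$. The function $u_N=(1-\mathscr L)^{-1}e_N$ minimises $\mathcal I(f)=\|f\|_*^2-2\langle e_N,f\rangle$, and $\|u_N\|_*^2=\langle e_N,u_N\rangle\le C\|u_N\|_*$. Suppose $u_N(\xi^\cdot)\to g$ along a subsequence. By (H1) and (H2), $g\in H$, $\|(u_N-\hat g)\mathbf 1_{\mathcal B}\|\to0$, and
$$\mathcal I(u_N)\ge|g|^2+D(g)-2g_x+\|u_N\mathbf 1_{\mathcal B^c}\|^2-o(1).$$
By (H1) and (H3), $\limsup\mathcal I(u_N)\le\min_{g'\in H}\{|g'|^2+D(g')-2g'_x\}$. Hence $\|u_N-\hat u\|\to0$, where $u=(1-\Lambda)^{-1}\mathbf 1_x$.

Consider the functions $\varphi\in C_0[0,\infty)$ such that $\|\varphi(-\mathscr L)\hat b-\widehat{\varphi(-\Lambda)b}\|\to0$ for all $b\in\mathbb R^A$. They form a closed algebra, which contains $(1+s)^{-1}$ by the above. By Stone–Weierstrass it is all of $C_0$. Applying $\varphi(s)=(1+s)e^{-ts}$ to $u_N$ gives
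$$\big\|e^{t\mathscr L}e_N-\widehat{q^K_t(x,\cdot)}\big\|\to0,\qquad t>0 .$$
The first function is a probability density. The second is supported on $\mathcal B$ and has mass $1+o(1)$. So the convergence also holds in $L^1(\mu)$. The Markov property now gives (i).

(ii) Let $g=\mathbf 1_I$, and truncate the corresponding $F=F_N$ to $[0,1]$. Put $b=(1-\Lambda)g$ and $G=(1-\mathscr L)^{-1}\hat b$. Then $|G|,|\mathscr LG|\le C$, and
$$\|F-G\|_*^2=\|F\|_*^2-2\langle\hat b,F\rangle+\langle\hat b,G\rangle\to0 .$$
By (2.1), $(F-G)(\eta_t)\to0$ locally uniformly in $t$, in probability.

Let $Y_t$ be the block of the last valley visited, with jump times $\tau_1<\tau_2<\cdots$ and $\tau_0=0$. On $\{\tau_k\le T,\ Y_{\tau_k}=I\}$, apply Dynkin's formula to $G$ between $\tau_k$ and $\tau_{k+1}\wedge(\tau_k+\delta)$. Replacing $G$ by $F$ and summing over $I$ gives
$$\mathbb P(\tau_k\le T,\ \tau_{k+1}-\tau_k\le\delta)\le C\delta+o(1).$$
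If $\tau_n\le T$, at least $n/2$ of the first $n$ gaps are at most $2T/n$. So $\mathbb P(\tau_n\le T)\le CT/n+o(1)$.

These two bounds make $Y$ tight, and (i) identifies its limit. By (i), the time spent outside the valleys tends to zero in probability. Deleting that time does not change the limit. ∎

**Remark 4.** Suppose weights $K_N$ converge in $[0,\infty]$. Merge the blocks joined by infinite limits and add up the remaining limits, obtaining weights $K$. The minimisation argument in (i), now in $\mathbb R^A$, gives convergence of the resolvents. Hence $q_t^{K_N}\to q_t^K$ for $t>0$.

## 3. Basic estimates

Throughout, $N$ is large, so $d\le\frac12$. Constants $c,C$ do not depend on $N$. Let $w(n)=\Gamma(n+d)/(n!\,\Gamma(d))$ and $V(n)=\sum_{k\le n}w(k)=\prod_{k=1}^n(1+d/k)$. Then $w$ is decreasing, $w(1)=d$, and, uniformly in $n$,
$$(n+d)w(n)=dV(n),\qquad V(n)=(1+O(d))(n+1)^d.\tag{3.1}$$
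In particular $V(M)/V(n)\le C\sqrt{(M+1)/(n+1)}$ for $n\le M$.

The process is reversible for $W(\eta)=\prod_aw(\eta_a)m_a^{\eta_a}$. With $\nabla_{ab}f(\zeta)=f(\zeta+\delta_a)-f(\zeta+\delta_b)$, its Dirichlet form is
$$\mathcal E(f)=\sum_{\zeta\in\Omega_{N-1}}\sum_{\{a,b\}}W(\zeta)\,c_{ab}(d+\zeta_a)(d+\zeta_b)\,(\nabla_{ab}f(\zeta))^2.\tag{3.2}$$
We call $(\zeta,\{a,b\})$ a *term*. For fixed $\zeta$, the differences $\nabla_{ab}f(\zeta)$ telescope along paths in $S$.

Put $\varepsilon=e^{-1/\sqrt d}$ and $L=\lceil\sqrt N/d\rceil$. Then $\varepsilon^d\to1$, while $\varepsilon$ is smaller than any power of $d$. Passing to subsequences, it suffices to treat the following three set-ups.

| Set-up | Assumption | $\theta$ | $A$ | $(M_v,N_v)$ for $v\in S_\star$ |
|---|---|---|---|---|
| I | $d\log N\to0$ | $\theta_2$ | $S_\star$ | $(0,N)$ |
| II | $\liminf d\log N>0$ | $\theta_2$ | the starting island | $(\lfloor\varepsilon N\rfloor,N)$ on $A$; $(\lfloor\sqrt{\varepsilon N}\rfloor,2L)$ off $A$ |
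| III | $d=e^{-o(N)}$ | $\theta_3$ | $S_\star$ | $(\lfloor\varepsilon N\rfloor,N)$ |

In each case $V(M_v)/V(N_v)\to1$ by (3.1). We apply Section 2 to $\eta(\theta\,\cdot)$ with
$$Z=\frac dN\prod_{v\in S_\star}V(N_v),\qquad\mu=\frac WZ,\qquad\mathcal D=\frac{\theta\,\mathcal E}Z,$$
$$\mathcal B_x=\{\eta:\eta(S_0)=0,\ \eta_v\le M_v\text{ for all }v\in S_\star\setminus\{x\}\}.$$

For $v\in S_\star$, let $P_v$ and $\Pi_v$ be the probabilities proportional to $w$ on $[0,M_v]$ and on $[0,N_v]$. Thus $\Pi_v=(1+o(1))P_v$ on $[0,M_v]$. For $y\in S_0$ let $\Pi_y(n)=(1-m_y)^dw(n)m_y^n$. Under $\Pi_y$, the mean of $d+n$ is $d/(1-m_y)$ and the mean of $n^2$ is $O(d)$.

Call $\zeta$ *capped* if $\zeta_v\le N_v$ for all $v\in S_\star$. Fix $\delta>0$ and distinct $x,z\in A$. By (3.1), uniformly over capped $\zeta$,
$$\frac{W(\zeta)}Z=(1+o(1))\times\begin{cases}\dfrac N{\zeta_x}\prod_{a\ne x}\Pi_a(\zeta_a)&\text{if }\zeta_x\ge\delta N,\\[2mm]\dfrac{dN}{\zeta_x\zeta_z}\prod_{a\ne x,z}\Pi_a(\zeta_a)&\text{if }\zeta_x,\zeta_z\ge\delta N.\end{cases}\tag{3.3}$$

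Call $\zeta$ *heavy* if $\zeta(S_0)\ge\delta N$, and *light* otherwise. Since $W(\eta)\le d\prod m_a^{\eta_a}$ and $Z\ge d/N$, heavy configurations have exponentially small total $\mu$-mass. For small $\delta$, a capped light configuration has at least $N/(2\kappa)$ particles at some $x\in A$. Hence (3.1) and (3.3) give
$$\mu(\mathcal B_x)\to1,\qquad\mu(\mathcal B_x\setminus\mathcal V_x)\to0,\qquad\mu(\{\text{capped}\}\setminus\mathcal B)\to0.\tag{3.4}$$

If $|\operatorname{supp}\zeta\cup\{a,b\}|=j$, the coefficient of the term $(\zeta,\{a,b\})$ in $\mathcal D$ is at most
$$N^C\theta\,d^{\,j-1}\prod_um_u^{\zeta_u}.\tag{3.5}$$
So heavy terms have exponentially small total coefficient. The only exception is in set-up I, for terms with $\operatorname{supp}\zeta\subset\{a,b\}$.

The next lemma lets us start from $\xi^x$, although $\mu(\xi^x)$ may be smaller than any power of $d$.

**Lemma 5.** *(H1) holds in all three set-ups.*

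*Proof.* In set-up I, $\mathcal B_x=\{\xi^x\}$. Otherwise fix $x\in A$. Let $(A',T_0)$ be $(A,\varepsilon N)$ in set-up II and $(\{x\},\varepsilon^2N^2)$ in set-up III.

For $0<T\le T_0$ and $v\in S_\star\setminus\{x\}$, put $M_v^T=\lfloor T\rfloor$ if $v\in A'$ and $M_v^T=\lfloor\sqrt T\rfloor$ otherwise. Let $\eta^T$ have independent coordinates at these sites, with laws proportional to $w$ on $[0,M_v^T]$, and all other particles at $x$. Take these configurations independent for different $T$. Put $Z_T=w(N)\prod_{v\ne x}V(M_v^T)$. We claim that for $1\le T\le T_0$,
$$\mathbb E\big(f(\eta^T)-f(\eta^{T/4})\big)^2\le Cd^{-\kappa-3}\,\frac T{Z_T}\,\mathcal E(f).\tag{3.6}$$

Let $\eta'$ be an independent configuration of the same kind, with coordinates uniform on $(M_v^T,2M_v^T]$. It suffices to compare each of $\eta^T$ and $\eta^{T/4}$ with $\eta'$. Order $S_\star\setminus\{x\}$ so that the sites of $A'$ come first, each within distance two of $x$ or of an earlier site. In this order, replace the coordinates by those of $\eta'$, compensating at $x$.

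Consider the step at $v$. Let $\sigma$ denote the coordinates off $\{x,v\}$. Let $\zeta\in\Omega_{N-1}$ agree with $\sigma$ there and have $\zeta_v=n<2M_v^T$. Then $\zeta_x\ge N/2$ and $W(\zeta)\ge w(N)w(n)W(\sigma)$.

If $v\in A'$, there is a path from $x$ to $v$ each of whose edges has an endpoint with at least $\lfloor T\rfloor$ particles. Along it, $(d+\zeta_a)(d+\zeta_b)\ge\omega_n:=d(d+n)/2$. If $v\notin A'$, use any path and $\omega_n=d^2$. In both cases (3.1) gives
$$\sum_{n<2M_v^T}\frac1{w(n)\omega_n}\le\frac{CT}{d^3V(M_v^T)}.$$
By Cauchy–Schwarz, the squared change of $f$ in this step is at most
$$\frac{CT\,\mathcal E_\sigma(f)}{d^3\,w(N)V(M_v^T)W(\sigma)},$$
where $\mathcal E_\sigma$ collects the terms with these $\zeta$. By (3.1), the probability of $\sigma$ is at most $Cd^{-\kappa}W(\sigma)/\prod_{u\ne x,v}V(M_u^T)$. Since $\sum_\sigma\mathcal E_\sigma\le\mathcal E$, (3.6) follows.

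We have $Z_T\le2Z_{T/4}$, and $\eta^T=\xi^x$ for $T<1$. Summing the square roots of (3.6) over $T=4^{-i}T_0$ gives
$$\mathbb E\big(f(\eta^{T_0})-f(\xi^x)\big)^2\le Cd^{-\kappa-3}\frac{T_0}{Z_{T_0}}\mathcal E(f)\le Cd^{-\kappa-3}\varepsilon\,\mathcal D(f).$$
Finally, the law of $\eta^{T_0}$ is $(1+o(1))\mu$ on $\mathcal B_x$. ∎

For distinct $x,z\in A$, let $P^{xz}=\bigotimes_{v\in S_\star\setminus\{x,z\}}P_v$. We extend its samples $\sigma$ by zero on $S_0$. The *line* of $\sigma$ is the set of $\eta\in\Omega_N$ that equal $\sigma$ off $\{x,z\}$.

**Lemma 6.** *Let $j=\min(\operatorname{dist}(x,z),3)$ and fix $0<\delta\le\frac23$. With $C$ independent of $\delta$,*
$$\mathbb E_{P^{xz}}\max\big\{(f(\eta)-f(\xi^z))^2:\eta\text{ on the line of }\sigma,\ \eta_x\le\delta N\big\}\le\big(C\sqrt\delta\,\theta_j/\theta+o(1)\big)\mathcal D(f).$$
*Consequently,*
$$(f(\xi^x)-f(\xi^z))^2\le(C\theta_j/\theta+o(1))\,\mathcal D(f).\tag{3.7}$$

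*Proof.* Let $\zeta^k\in\Omega_{N-1}$ equal $\sigma$ off $\{x,z\}$ and have $k<\delta N$ particles at $x$. Then $\zeta^k_z\ge N/4$ and $W(\zeta^k)/Z\ge cP^{xz}(\sigma)w(k)/V(N)$. In each of the cases $j=1,2,3$, every edge of a shortest path from $x$ to $z$ satisfies
$$(d+\zeta^k_a)(d+\zeta^k_b)\ge\frac{(d+k)N}{4d\,\theta_j}.$$
Therefore
$$\mathcal D(f)\ge c\,\frac\theta{\theta_j}\,\mathbb E\sum_{k<\delta N}\frac{NV(k)}{V(N)}\big(\nabla_{xz}f(\zeta^k)\big)^2 .$$
Since $\sum_{k<\delta N}V(N)/(NV(k))\le C\sqrt\delta$, Cauchy–Schwarz bounds the oscillation of $f$ on this part of the line. By (H1), the point of the line with $\eta_x$ drawn from $P_x$ has $f$-value within $o(1)\mathcal D(f)^{1/2}$ of $f(\xi^z)$ in $L^2$. This proves the first bound. For (3.7), take $\delta=\frac23$ from both ends. ∎

## 4. Proof of Theorem 1

We work in set-up I or II. Passing to a subsequence, assume that each $\gamma_N(x,z)$ converges in $[0,\infty]$. Let $K$ be obtained from the limit of $1/\mathfrak R+\gamma_N$ as in Remark 4. In set-up II we have $\gamma_N\to0$, so the limit chain stays in $A$. Parts (a) and (b) follow once we verify the hypotheses of Proposition 3.

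A *tube* is the set of configurations supported on an edge $\{a,b\}\not\subset S_\star$. Its terms are those $(\zeta,\{a,b\})$ with $\operatorname{supp}\zeta\subset\{a,b\}$. In set-up I their coefficients are, uniformly,
$$(1+o(1))\,N^2d^{-1}c_{ab}\,m_a^{\zeta_a}m_b^{\zeta_b}.\tag{4.1}$$
So the tube has series conductance $(1+o(1))\rho_N(a,b)$.

### The lower bound (H2)

Let $\mathcal D(f)\le C$ and $f(\xi^x)\to g_x$, where $f=f_N$. By (3.7), $g$ is constant on classes.

Fix classes $I\ne J$ in $A$ with $\mathfrak R(I,J)<\infty$, and a small $\delta>0$. Let $x\in I$, $z\in J$, $\tau\in\mathbb N^{S_0}$ and $t=k/N\in[\delta,1-\delta]$. Define
$$\varphi^{xz}_\tau(t)=\mathbb E_{P^{xz}}f(\eta),\qquad\text{where }\eta=\sigma+\tau\text{ off }\{x,z\}\text{ and }\eta(I)=k.$$
Interpolate linearly, and extend by constants to $[\delta,1-\delta]$.

Let $y$ be a common neighbour of $x$ and $z$, so $y\in S_0$. Let $\tau=n\delta_y$ with $n$ fixed. Take $\zeta\in\Omega_{N-1}$ equal to $\sigma+\tau$ off $\{x,z\}$, with $\zeta(I)=k$. By (3.3), the terms $(\zeta,\{x,y\})$ and $(\zeta,\{y,z\})$ have coefficients
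$$(1+o(1))NP^{xz}(\sigma)\,m_y^n\,\frac{c_{xy}}{1-t}\qquad\text{and}\qquad(1+o(1))NP^{xz}(\sigma)\,m_y^n\,\frac{c_{zy}}t .$$
By the series law and Jensen's inequality, their sum over $k$ and $\sigma$ is at least
$$(1+o(1))\,m_y^n\int_\delta^{1-\delta}\Big(\frac{1-t}{c_{xy}}+\frac t{c_{zy}}\Big)^{-1}\big((\varphi^{xz}_{n\delta_y})'\big)^2dt.\tag{4.2}$$
Different $(\{x,z\},y,n)$ use different terms, and none is a tube term.

We next show that the profiles in (4.2) differ by $o(1)$ in $L^2[\delta,1-\delta]$. The terms on $\{y,z\}$ alone give
$$\sum_k\big(\varphi^{xz}_{(n+1)\delta_y}-\varphi^{xz}_{n\delta_y}\big)^2(k/N)\le C/N.$$
Now take any $x\in I$ and adjacent $z,z'\in J$. Fix $k$ and the coordinates $\sigma'$ off $\{x,z,z'\}$, which have the product law $P$. This determines $\eta_x$ and $n'=\eta_z+\eta_{z'}$. The configurations with these data form a path. The coefficients along it are at least
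$$cNP(\sigma')\,V(l)V(n'-1-l)/V(N)^2,\qquad0\le l<n',$$
so its resistance is at most $C/P(\sigma')$. Hence $\sum_k(\varphi_0^{xz}-\varphi_0^{xz'})^2(k/N)\le C$, and the squared $L^2$ distance is $O(1/N)$. The same argument applies to adjacent sites of $I$. Since classes are connected, the claim follows.

By Lemma 6, $\varphi_0^{xz}$ has boundary values $g_J$ at $\delta$ and $g_I$ at $1-\delta$, up to $O(\delta^{1/4})+o(1)$. Along a subsequence, all the profiles in (4.2) therefore converge weakly in $H^1$, and uniformly, to one function $\varphi$. Sum (4.2) over $x,z,y$ and finitely many $n$, and then include all $n$. The limit inferior is at least
$$\int_\delta^{1-\delta}a_{IJ}\,(\varphi')^2\,dt\ge\frac{(g_I-g_J+O(\delta^{1/4}))^2}{\mathfrak R(I,J)}.$$
Sum over $\{I,J\}$ and let $\delta\to0$.

In set-up I, the tube terms add at least $(1+o(1))\sum\gamma_N(x,z)(f(\xi^x)-f(\xi^z))^2$, by (4.1) and (1.3). In particular $g_I=g_J$ whenever $\gamma_N(I,J)\to\infty$. This proves (H2).

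### The upper bound (H3)

By a diagonal argument, an arbitrarily small fixed error in the energy is acceptable. Let $g\in H$. For each pair of classes in $A$, ordered as $(I,J)$, choose a smooth $\phi_{IJ}$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. We can make $\int_0^1a_{IJ}(\phi_{IJ}')^2$ arbitrarily close to $1/\mathfrak R(I,J)$.

Let $u=\eta/N$. Choose a smooth function $\Phi$ of the class masses $(u(I))_{I\subset A}$ that equals $g_I$ near each unit vector $e_I$, and equals
$$g_J+(g_I-g_J)\phi_{IJ}(u(I))$$
near each segment $[e_I,e_J]$. This is possible because the segments meet only at their ends.

For $y\in S_0$, choose a smooth function $\Psi_y$ of $u|_A$ that vanishes when some class mass is near $1$. For $x\in I$ and $z\in J$, require
$$\Psi_y(t\delta_x+(1-t)\delta_z)=(g_I-g_J)\phi_{IJ}'(t)\,\frac{tc_{xy}}{tc_{xy}+(1-t)c_{zy}},$$
with $0/0=0$. Put
$$F^0(\eta)=\Phi(u)+\sum_{y\in S_0}u_y\Psi_y(u).$$
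Both $F^0$ and $N\nabla F^0$ are bounded. There is a small $\delta>0$ such that $F^0=g_I$ when $\eta(I)\ge(1-2\delta)N$. Use this $\delta$ to define heavy and light.

A capped light term with nonzero gradient has $\zeta_x,\zeta_z\ge\delta'N$ for some $x,z\in A$ in different classes, where $\delta'>0$ is fixed. By (3.3), for given $x,z$ and a given edge, these terms contribute at most
$$\frac{1+o(1)}N\sum_{\zeta_x}\mathbb E_\Pi\Big[\frac{N^2}{\zeta_x\zeta_z}\cdot\frac{\theta d}{N^2}\,c_{ab}(d+\zeta_a)(d+\zeta_b)\,(N\nabla_{ab}F^0)^2;\ \zeta_x,\zeta_z\ge\delta'N\Big].\tag{4.3}$$
Here the coordinates off $\{x,z\}$ are independent with laws $\Pi_a$, and $\theta d/N^2=1/(dN)$. There are three kinds of edges.

- If $a,b\in S_0$, then (4.3) is $O(d/N)$.
- If $a,b\in S_\star$, the class masses do not change. So $N\nabla_{ab}F^0=O(\zeta(S_0)/N)$, and (4.3) is $O(1/N)$.
- Let $a\in S_\star$ and $b=y\in S_0$. Then $N\nabla_{ay}F^0=\partial_a\Phi-\Psi_y+O((1+\zeta(S_0))/N)$. The measures $(d+n)\Pi_y(n)/d$ are tight and have mass $1/(1-m_y)$. The coordinates off $\{x,z\}$ are $o(N)$ in probability. By bounded convergence, only $a=x$ and $a=z$ contribute in the limit.

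For given $x,z,y$, the limit is thus at most
$$\int_0^1\frac{tc_{xy}(\partial_x\Phi-\Psi_y)^2+(1-t)c_{zy}(\partial_z\Phi-\Psi_y)^2}{(1-m_y)\,t(1-t)}\,dt=\frac{(g_I-g_J)^2}{1-m_y}\int_0^1\frac{(\phi'_{IJ})^2\,dt}{\frac{1-t}{c_{xy}}+\frac t{c_{zy}}}.$$
So the capped light terms of $F^0$ contribute at most $\sum_{\{I,J\}}(g_I-g_J)^2\int a_{IJ}(\phi_{IJ}')^2+o(1)$.

**Set-up I.** Let $\tilde g$ be the minimiser in (1.3). On each tube, let $F$ be harmonic for the conductances $m_a^{\zeta_a}m_b^{\zeta_b}$, with end values $\tilde g_a$ and $\tilde g_b$. Elsewhere put $F=F^0$. Then $F$ is bounded, and the tube terms contribute $(1+o(1))\sum\gamma_N(I,J)(g_I-g_J)^2$.

For adjacent $x\in S_\star$ and $y\in S_0$, the series law gives $|F((N-n)\delta_x+n\delta_y)-g_x|\le Cm_y^{N-n}$. Hence $F-F^0$ is exponentially small at both ends of every light term.

Terms with $\operatorname{supp}\zeta\subset\{a,b\}\subset S_\star$ have zero gradient. All other non-tube terms have $j\ge3$ in (3.5). Among these, the heavy ones are negligible, and replacing $F^0$ by $F$ in the light ones costs $o(1)$. This proves (H3). The hypotheses of Proposition 3(ii) hold with $\mathcal G=\Omega_N$.

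**Set-up II.** Let $B=S_\star\setminus A$. Every edge leaving $\bar B$ lies in $S_0$, because $A$ is an island. Let $\psi$ be a fixed Lipschitz function vanishing on $[2,\infty)$. By (3.3) and (3.5),
$$\mathcal D\big(\psi(\eta(\bar B)/L)\big)\le C\theta_2d^2/L^2+o(1)\to0.\tag{4.4}$$
Take $0\le\psi\le1$ with $\psi=1$ on $[0,1]$, and put $F=F^0\,\psi(\eta(\bar B)/L)$. Only capped terms contribute to $\mathcal D(F)$, and the heavy ones are negligible. The product rule, (4.4) and (3.4) give (H3).

Let $\mathcal G=\{\eta(\bar B)\le L\}$, so that $F=g_x$ on $\mathcal V_x\cap\mathcal G$. Now take $\psi$ supported in $[\frac12,2]$ with $\psi(1)=1$. The function $\psi(\eta(\bar B)/L)$ vanishes on $\mathcal B$, so its $\|\cdot\|_*$-norm tends to zero by (3.4) and (4.4). By (2.1), the chain stays in $\mathcal G$ as required. This proves (a) and (b).

### Proof of (c)

The sum $\sum_{J\ne I}\gamma_N(I,J)$ is the effective conductance between $I$ and $S_\star\setminus I$ in the network $\rho_N$. On a fixed graph, effective conductance is comparable to the maximum, over connecting paths, of the smallest conductance on the path.

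Now $\rho_N(a,b)\asymp N^2\min(m_a,m_b)^N/d$ if $m_a\ne m_b$, and $\rho_N(a,b)\asymp Nm_a^N/d$ if $m_a=m_b$. Hence
$$\sum_{\{I,J\}}\gamma_N(I,J)\asymp N^\alpha\bar m^N/d .$$
If this tends to zero, (a) gives Kim's limit. Otherwise, along a subsequence, the limit in Remark 4 either merges two classes or has a strictly larger weight. In both cases its kernels differ from $q^{1/\mathfrak R}$. ∎

## 5. Proof of Theorem 2

We work in set-up III, and $I,J$ now denote islands. The sets $\bar I$ are disjoint, and every edge touching $S_\star$ lies inside one of them. So $U(\eta)=(\eta(\bar I)/N)_I$ changes only along edges in $S_0$.

Call a function $p(\eta)=\sum_Ip_I\,\eta(\bar I)$ *island-linear*. Such a function belongs to every $\mathcal H_R$ and has $\mathcal Q(p)<\infty$. In particular, $\mathcal C_R(x,z)<\infty$.

### Test functions

Let $g$ be constant on islands. Let $\phi$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. For each pair of islands, ordered as $(I,J)$, take an island-linear $p=p^{IJ}$ with $p_I=1$ and $p_J=0$. Also take a bounded function $X^{IJ}$ on $\mathbb N^S$, to be specified.

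Choose a smooth $\Phi(U)$ equal to $g_J+(g_I-g_J)\phi(\sum_{I'}p_{I'}U_{I'})$ near each segment $[e_I,e_J]$. Choose a smooth $\Theta_{IJ}(U)$ that equals $(g_I-g_J)\phi'(U_I)$ on that segment and vanishes near the vertices and the other segments. Put
$$F=\Phi(U)+\frac1N\sum_{\{I,J\}}\Theta_{IJ}(U)\,X^{IJ}.\tag{5.1}$$
Then $F$ and $N\nabla F$ are bounded, and for some $\delta>0$ we have $F=g_I$ when $\eta(I)\ge(1-2\delta)N$. By (3.4), $\|F-\hat g\|\to0$.

Heavy terms are negligible. As in Section 4, the other terms are bounded by the sums (4.3), with $F$ in place of $F^0$, with $x,z$ in different islands, and with $\theta d/N^2=d^{-2}$. When $U(\zeta)\to te_I+(1-t)e_J$,
$$N\nabla_{ab}F(\zeta)=(g_I-g_J)\,\phi'(t)\,\nabla_{ab}(p+X^{IJ})(\zeta)+o(1).\tag{5.2}$$

### Proof of (a)

Network reduction defines numbers $K_N(x,z)\ge0$ by
$$\min\{\mathcal D(f):f(\xi^x)=g_x\text{ for all }x\in S_\star\}=\sum_{\{x,z\}}K_N(x,z)(g_x-g_z)^2 .$$
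Put $K_N(I,J)=\sum_{x\in I,z\in J}K_N(x,z)$. Take $X^{IJ}=0$ in (5.1). Then only edges in $S_0$ contribute to (4.3), so $\mathcal D(F)\le C$. Hence the weights $K_N(I,J)$ are bounded. Pass to a subsequence on which they converge to $K$.

By (3.7), any limit $g$ in (H2) is constant on islands. The inequality in (H2) then follows from the definition of $K_N$. For (H3), use the minimiser above. It is bounded by the maximum principle, and it approximates $\hat g$ by (H1) and (3.4). So Proposition 3(i) applies.

Applying (3.7) to the minimiser gives $D(g)\ge c\max_{x,z}(g_x-g_z)^2$. Thus the limit chain has spectral gap at least a constant $c>0$ that does not depend on the subsequence. The total variation bound follows from (3.4) and the $L^1$ convergence in the proof of Proposition 3.

### Proof of (b): the upper bound

We first record an approximation fact. Suppose $\bar R\setminus R\subset S_0$. Let $h\in\mathcal H_R$ have $\mathcal Q(h)<\infty$, and let $p$ be island-linear with the same slopes on $\bar R$. Then there is a finitely supported function $\chi_R$ of $\eta|_{S\setminus\bar R}$, with $\chi_R(0)=0$, such that $\mathcal Q(p+\chi_R)$ is arbitrarily close to $\mathcal Q(h)$.

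Indeed, $\chi=h-h(0)-p$ has finite energy. Its truncations converge to it in $\mathcal Q$ by dominated convergence, so we may assume it is bounded. Let $\psi_n=\psi(\eta(S\setminus\bar R)/n)$, where $\psi$ is Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Every edge leaving $\bar R$ starts in $S_0$, so $\mathcal Q(\psi_n)=O(1/n)$. The product rule and dominated convergence give $\mathcal Q(\chi-\psi_n\chi)\to0$.

Fix $(I,J)$ and let $x\in I$, $z\in J$. Under the hypotheses of (b), $\pi_R>0$ only if $R=S_\star$ or $R=\{x,z\}$, and then $\bar R\setminus R\subset S_0$.

If $\pi_{S_\star}>0$, take a near-minimiser for $\mathcal C_{S_\star}(x,z)$. Its slopes are constant on each $\overline{I'}$. So it serves for all $x\in I$, $z\in J$, and its slopes define $p$. If $\pi_{S_\star}=0$, take any $p$ with $p_I=1$ and $p_J=0$. Every such $p$ has the required slopes for $R=\{x,z\}$.

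We thus obtain $\chi_R$ with $\mathcal Q(p+\chi_R)$ arbitrarily close to $\mathcal C_R(x,z)$ whenever $\pi_R>0$. Put $\chi_R=0$ for all other $R\subset S_\star$. Choose $n_0$ so that every $\chi_R$, for every pair of islands, vanishes when $\eta(S\setminus\bar R)>n_0$. Define
$$X^{IJ}=\chi_{S_\star}\ \text{ if }\lambda=\infty,\qquad X^{IJ}(\eta)=\chi_{R(\eta)}(\eta)\ \text{ otherwise},$$
where $R(\eta)=\{v\in S_\star:\eta_v>n_0\}$.

In both cases, $\nabla_{ab}F(\zeta)=0$ if $a\in S_\star$ and $\zeta_a>n_0$. So only edges that avoid $x$ and $z$ contribute to (4.3). Asymptotically, the coordinates off $\{x,z,a,b\}$ vanish on $S_0$. On $S_\star$, each vanishes with probability $e^{-\lambda}$ and otherwise exceeds $n_0$.

- For $a\in S_0$, the weight $(d+k)\Pi_a(k)/d$ tends to $m_a^k$ and is at most $C(k+1)m_a^k$.
- Edges touching $S_\star$ contribute nothing if $\lambda=\infty$. Otherwise such an edge has $a\in S_\star$ and $b\in S_0$, and only $k=\zeta_a\le n_0$ matters. The weight $(d+k)\Pi_a(k)/d=V(k)/V(N)$ tends to $e^{-\lambda}$, which is the factor in $\pi_R$ for $a\notin R$.

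At $k=n_0$, the set $R(\zeta+\delta_a)$ gains the site $a$. This makes no difference, because $\chi_{R\cup\{a\}}(0)=0=\chi_R((n_0+1)\delta_a+l\delta_b)$.

Dominated convergence and (5.2) now give
$$\limsup\mathcal D(F)\le\int_0^1\frac{\phi'(t)^2}{t(1-t)}\,dt\ \sum_{\{I,J\}}(g_I-g_J)^2\sum_{x\in I,z\in J}\sum_R\pi_R\,\mathcal Q(p+\chi_R).$$
The integral can be made arbitrarily close to $(\int_0^1t(1-t)\,dt)^{-1}=6$. This proves (H3) for the weights (1.4). The hypotheses of Proposition 3(ii) hold with $\mathcal G=\Omega_N$.

### Proof of (b): the lower bound

Let $\mathcal D(f)\le C$ and $f(\xi^x)\to g_x$. By (3.7), $g\in H$. Fix $x,z$ in different islands, a set $R\supset\{x,z\}$ with $\pi_R>0$, and a small $\delta>0$.

**Step 1: base points.** Condition $P^{xz}$ on the event that $\sigma_v\ge1/d$ on $R\setminus\{x,z\}$ and $\sigma_v=0$ off $R$. By (3.1), this event has probability $\pi_R+o(1)$. Let $\beta_k$ be the point on the line of $\sigma$ with $k$ particles at $x$. With $k_0=\lfloor\delta N\rfloor$, let $\nu$ be the sum of the laws of $\beta_k$ over $k_0\le k<N-k_0$.

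Each conditioned $P_v$, $v\in R\setminus\{x,z\}$, is decreasing on its support and has atoms $O(d)$. So translating $\nu$ by a fixed $\mathbf n\in\mathbb Z^R$ of sum zero changes it by $o(N)$ in total variation.

**Step 2: an auxiliary graph.** The vertices of $\Gamma$ are the $\omega\in\mathbb Z^R\times\mathbb N^{S\setminus R}$ of sum zero whose support off $R$ is contained in an edge of $S$. Let $\omega'\in\mathbb Z^R\times\mathbb N^{S\setminus R}$, $\tau=\omega'|_{S\setminus R}$ and $a\sim b$. Two vertices $\omega'+\delta_a$ and $\omega'+\delta_b$ are joined by

- a *slow* edge, if $a,b\notin R$ and $\operatorname{supp}\tau\subset\{a,b\}$;
- a *fast* edge, if $a$ or $b$ lies in $R$.

The graph $\Gamma$ is connected. The particles off $R$ can be gathered on one site and moved together along a shortest path to $R$. Single particles can then be carried between sites of $R$.

Fix an edge $\mathsf e=(\omega',\{a,b\})$. Let $\beta$ be in the support of $\nu$, and put $t=\beta_x/N$. By (3.1) and (3.3), the term $(\zeta,\{a,b\})$ with $\zeta=\beta+\omega'$ has coefficient
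$$(1+o(1))\,\frac{N\pi_R\,\nu(\beta)}{t(1-t)}\cdot\frac{c_{ab}W(\tau)(d+\zeta_a)(d+\zeta_b)}{d^2}.\tag{5.3}$$
For a slow edge, the last factor tends to $b_{\mathsf e}=c_{ab}m_a^{\tau_a}m_b^{\tau_b}$. For a fast edge with $a\in R$, it is at least $c_{\mathsf e}\zeta_a$, which tends to infinity uniformly. Let $\mathcal D_{\mathsf e}$ be the contribution of these terms to $\mathcal D(f)$.

**Step 3: a limit function.** Put
$$h_N(\omega)=\sum_\beta\nu(\beta)\,[f(\beta+\omega)-f(\beta)].$$
By (5.3) and Cauchy–Schwarz, the gradient $\nabla_{\mathsf e}h_N$ tends to zero on fast edges. On slow edges,
$$6\pi_R\,b_{\mathsf e}\,(\nabla_{\mathsf e}h_N)^2\le(1+o(1))\,\mathcal D_{\mathsf e}.\tag{5.4}$$
Since $h_N(0)=0$ and $\Gamma$ is connected, $h_N$ converges pointwise along a subsequence to some $h$.

For every edge, (5.3) gives $\sum_\beta\nu(\beta)(\nabla_{ab}f(\beta+\omega'))^2=O(1/N)$. Apply this to $\mathsf e$ and to its translate $\mathsf e+\mathbf n$. With Step 1 and Cauchy–Schwarz,
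$$|\nabla_{\mathsf e+\mathbf n}h_N-\nabla_{\mathsf e}h_N|\le o(N)^{1/2}\,O(1/N)^{1/2}\to0 .$$
Hence $h(\omega+\mathbf n)=h(\omega)+h(\mathbf n)$. It follows that $h(\omega)=\sum_{a\in R}s_a\omega_a+\chi(\omega|_{S\setminus R})$ for some $s$ and $\chi$.

The fast edges give $s_a=s_b$ for adjacent $a,b\in R$. They also give $\chi(\tau+\delta_b)=\chi(\tau)+s_a$ when $b\notin R$ is adjacent to $a\in R$. So $h$ is given by the formula of an element of $\mathcal H_R$, which we also call $h$.

By telescoping and Lemma 6, which applies because the conditioning event has probability bounded below,
$$s_x-s_z=\lim h_N(\delta_x-\delta_z)=\lim\mathbb E[f(\beta_{N-k_0})-f(\beta_{k_0})]=g_x-g_z+O(\delta^{1/4}).$$
Adding a multiple of $\eta(S)$ does not change $\mathcal Q$. Therefore $\mathcal Q(h)\ge\mathcal C_R(x,z)(s_x-s_z)^2$.

**Step 4: summation.** Choose one slow edge for each $(\{a,b\},\tau)$. Summing $b_{\mathsf e}(\nabla_{\mathsf e}h)^2$ over these edges gives $\mathcal Q(h)$.

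Take finitely many of the chosen edges, for all $\{x,z\}$ and $R$. For large $N$ their sets of terms are disjoint, because $\zeta$ determines $\{x,z\}$, $R$ and $\tau$. Sum (5.4), let $N\to\infty$, exhaust the edges, and let $\delta\to0$. This gives
$$\liminf\mathcal D(f)\ge6\sum_{\{x,z\}}\sum_R\pi_R\,\mathcal C_R(x,z)(g_x-g_z)^2,$$
where $x,z$ range over sites in different islands. This is (H2) for the weights (1.4). Proposition 3 completes the proof. ∎
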